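\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Triplet Dimension via Obtuse Angles:\\ Short Lower Bounds for Contrastive Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
How many Euclidean dimensions does it take to reproduce the way each of $n$ items ranks the others by distance? Chatziafratis and Indyk proved that, for every $\kappa>0$ and all large $n$, more than $\frac{n}{2+\kappa}$ dimensions may be needed. Their proof counts sign patterns of polynomials, using a bound from real algebraic geometry.

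We give two results, both for explicit metrics whose distances are all distinct:
\begin{itemize}
\item \textbf{A Short Proof of the Triplet Lower Bound:} Split the items into two halves, make the distances across the split the short ones, and match the halves. In any triplet-preserving embedding, the vectors joining matched items form pairwise obtuse angles. This forces dimension $\lfloor n/2\rfloor-1$. The complete proof is one identity and one linear dependence.
\item \textbf{Bounds Tight up to an Additive Constant:} A separate one-page argument raises the bound to $n-4$, while $n-2$ dimensions are known to suffice. For embeddings that preserve the order of all distances, it gives the exact answer $n-2$.
\end{itemize}
\end{abstract}

\tableofcontents
\newpage
\setcounter{page}{1}

\section{Introduction}\label{sec:intro}

Much of the data used in ranking, recommendation and nearest-neighbor search consists of \emph{triplets}: an anchor item, two candidates, and a record of which candidate is nearer to the anchor. An embedding of such data may change the lengths of distances freely, provided that each comparison keeps its outcome. One might hope that this freedom allows a very small dimension. The main theorem of \citet[Theorem~3.1]{CI} says that it does not: for every $\kappa>0$ and all large $n$, some $n$-point metric has no triplet-preserving Euclidean embedding of dimension at most $\frac{n}{2+\kappa}$.

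\paragraph{Our Contribution.} We prove this theorem in a few lines and from first principles (Sec.~\ref{subsec:short}). That proof can be read on its own. We then refine the hard instance to determine the worst-case dimension to within two (Sec.~\ref{sec:tight}).

\subsection{Related Work}\label{subsec:related}

Three earlier approaches are close to ours.

\paragraph{Counting.} \citet{CI}, following \citet{BL}, estimate the number of triplet orders and compare it with the number of sign patterns of about $n^3/2$ quadratic polynomials. The second number is controlled by a variant of the Milnor--Thom theorem due to \citet{AFR}. The argument exhibits no hard instance. Its bound of about $n/2$ is still the one quoted by \citet{ACL}.

\paragraph{Cyclic rankings.} \citet{BoL} showed that if $m$ voters rank $m$ alternatives by the $m$ cyclic shifts of one order, then representing their preferences by distances takes $m-1$ dimensions. \citet{AM} prove this by applying Helly's theorem to halfspaces bounded by perpendicular bisectors. These results are not phrased in terms of triplet dimension. However, their constraints are triplets, so they already imply the bound $\lfloor n/2\rfloor-1$. This is the simplest earlier route to the theorem that we know. Our proof reaches the same bound without Helly's theorem and without designing any rankings: it only needs to know which distances are short and which are long.

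\paragraph{Complete bipartite graphs.} Our instance is $K_{m,m}$ with ties broken arbitrarily, and it is a familiar one. Representing $K_{m,m}$ so that a single threshold separates edges from non-edges takes at least $m$ dimensions; see \citet{Mae}, and \citet{BL}, who credit the bound to Reiterman, R\"odl and \v{S}i\v{n}ajov\'a and apply it to ordinal embeddings. \citet{DKL} give a spectral proof of a linear bound, and \citet{MMRR} also consider orders in which the pairs across a split come first. A common threshold compares distances between disjoint pairs, which a triplet does not do. Our argument compares only distances with a shared endpoint, and it uses none of these results.

\subsection{Motivating Questions}

\begin{itemize}
\item \textbf{Q1} (A Direct Reason): Which geometric feature of a triplet-preserving embedding forces its dimension to be linear in $n$?
\item \textbf{Q2} (The Factor of Two): When distances are distinct, $n-2$ dimensions suffice to preserve their entire order \citep{AM}. Is the worst case near $n/2$ or near $n$?
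\end{itemize}

\subsection{Our Results}

\begin{itemize}
\item (R1) Triplets can force $\lfloor n/2\rfloor$ vectors to be pairwise obtuse. This gives the theorem of \citet{CI}, with an explicit metric and for every $n>3+6/\kappa$ (Theorem~\ref{th:main}).
\item (R2) There are metrics with distinct distances whose ordinal dimension is at least $n-2$ (Theorem~\ref{th:ordinal}), and others whose triplet dimension is at least $n-4$ (Theorem~\ref{th:tight}).
\end{itemize}

\subsection{Our Techniques}

Suppose that $a$ is closer to $b'$ than to $a'$, while $b$ is closer to $a'$ than to $b'$. Then the step from $b$ to $a$ crosses the bisector of $a'$ and $b'$ towards the side of $b'$, so $a-b$ and $a'-b'$ form an obtuse angle. In $K_{m,m}$ this happens for every two edges of a perfect matching. It is classical that $\R^d$ holds at most $d+1$ pairwise obtuse vectors (see \citealp{Ran}), and we include the usual proof. This gives (R1).

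For (R2), the two sides are the odd and the even integers. Adding one to every label swaps the sides, and we break ties so that it also makes long distances longer and short distances shorter. An affine dependence then yields a nonnegative eigenvector which, added to its own shift, describes a vector of negative squared length. The identity we use goes back to \citet{Sch}, the choice of eigenvector is the standard Perron--Frobenius argument, and subtracting a threshold from the squared distances is as in \citet{BL}. The shift, and the two extra points that make triplets suffice, are new as far as we know.

\subsection{Further Motivation and Related Work}

The lower bound $n-2$ on ordinal dimension was stated by \citet{AM}, but \citet{MRR} realized an order of the proposed form in $\R^{n-3}$. A February 2026 correction to the former paper leaves the question open, and \citet{Sao} also lists the exact value as open. Theorem~\ref{th:ordinal} proves the bound using a different order. For bounds in terms of the number of given triplets, see \citet{ACFY}.

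\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and all norms are Euclidean.

\begin{definition}[Triplet Dimension, Ordinal Dimension]\label{def:dim}
Let $(X,\delta)$ be a finite metric space. A map $\phi:X\to\R^d$ is an \emph{ordinal embedding} if
\[
\delta(x,y)<\delta(w,z)\implies\norm{\phi(x)-\phi(y)}<\norm{\phi(w)-\phi(z)}
\]
for all $x,y,w,z\in X$. It is \emph{triplet-preserving} if this holds whenever $w=x$. The least $d$ admitting such a map is the \emph{ordinal dimension}, respectively the \emph{triplet dimension}, of $X$.
\end{definition}

Call a metric \emph{tie-free} if its $\binom n2$ distances are distinct. Every linear order on the pairs is induced by a tie-free metric: assign increasing values in $[1,2]$, where the triangle inequality is automatic.

\begin{remark}
\citet{CI} write an equivalence in place of the implication above. The two definitions agree on tie-free metrics. With ties, the equivalence would force the uniform metric onto a regular simplex, making a lower bound trivial. Their proof concerns strict rankings and does not exploit this. Accordingly, all our theorems are proved for tie-free metrics.
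\end{remark}

\section{Triplet Dimension and Obtuse Angles}

\subsection{A Short Proof of the Lower Bound}\label{subsec:short}

\begin{theorem}\label{th:main}
For every $n\ge4$ there is a tie-free metric on $n$ points such that every triplet-preserving embedding into $\R^d$ has $d\ge\lfloor n/2\rfloor-1$. In particular, $d>\frac{n}{2+\kappa}$ whenever $\kappa>0$ and $n>3+6/\kappa$.
\end{theorem}

\begin{proof}
Split the points into two groups, each of size at least $m=\lfloor n/2\rfloor$. Take any tie-free metric in which all distances between the groups are smaller than all distances within a group. Given a triplet-preserving embedding, let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be the images of $m$ points from each group, and put $v_i=a_i-b_i$. For $i\ne j$, expanding the squares gives
\[
2\ip{v_i}{v_j}
=\underbrace{\norm{a_i-b_j}^2-\norm{a_i-a_j}^2}_{<0\text{ (a triplet anchored at }a_i)}
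+\underbrace{\norm{b_i-a_j}^2-\norm{b_i-b_j}^2}_{<0\text{ (a triplet anchored at }b_i)}<0 .
\]
Suppose that $v_1,\dots,v_{m-1}$ are linearly dependent. Separating the coefficients by sign, we get
\[
w:=\sum_{i\in I}c_iv_i=\sum_{j\in J}c_jv_j,
\]
where $I,J\subseteq[m-1]$ are disjoint, $I\neq\emptyset$, and all coefficients are positive. Then $\ip{w}{v_m}<0$, so $w\ne0$. But $\norm{w}^2=\sum_{i\in I,\,j\in J}c_ic_j\ip{v_i}{v_j}\le0$, a contradiction.

Hence $d\ge m-1\ge\frac{n-3}{2}$, which exceeds $\frac{n}{2+\kappa}$ when $n>3+6/\kappa$.
\end{proof}

\subsection{Scope of the Argument}

\begin{remark}
The proof also applies to the shortest-path metric of $K_{m,m}$, where every triplet it uses compares a distance of $1$ with a distance of $2$. So $m-1$ dimensions are needed even if the embedding may invert every triplet whose two distances have ratio less than $2$.
\end{remark}

\begin{remark}
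Like the theorem it proves, the argument is about $\ell_2$. It does not give the extension to $\ell_p$ that \citet{CI} mention in a remark. Indeed, for $p>2$ the edges and non-edges of $K_{m,m}$ can be separated in $O(\log m)$ dimensions \citep{DKL}.
\end{remark}

\section{Closing the Factor of Two}\label{sec:tight}

Theorem~\ref{th:main} allows any order among the short distances and among the long ones. In this section we choose these orders with care. We first treat ordinal embeddings, and then pass to triplets at the cost of two points.

\subsection{Lower Bound for Ordinal Dimension}

Give each pair $i<j$ in $[N]$ the score
\begin{equation}\label{eq:score}
s(i,j)=(-1)^{i+j}\Bigl(j-\frac1{j-i}\Bigr).
\end{equation}
Since $|s(i,j)|\in[j-1,j)$, the score determines $j$ and then $i$. Let $X_N$ be a tie-free metric space on $[N]$ whose distances are ordered by score.

\begin{theorem}\label{th:ordinal}
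For every $N\ge3$, the ordinal dimension of $X_N$ is at least $N-2$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_N$ be the images of the points under an ordinal embedding. We show that $x_1,\dots,x_{N-1}$ are affinely independent.

\medskip
\noindent\textbf{Distances as a Nonnegative Matrix.} Put $\theta=\norm{x_1-x_2}^2$, which is positive because $s(2,3)<s(1,2)$. Define a symmetric $N\times N$ matrix $W$ with zero diagonal by
\[
W_{ij}=(-1)^{i+j}\bigl(\norm{x_i-x_j}^2-\theta\bigr)\qquad(i\ne j).
\]
The largest negative score is $s(1,2)=-1$, so all entries of $W$ are nonnegative. Moreover $s(i+1,j+1)=s(i,j)+(-1)^{i+j}$, so
\begin{equation}\label{eq:shift}
W_{i+1,j+1}>W_{ij}\qquad\text{for distinct }i,j\in[N-1].
\end{equation}
If $\sum_ic_i=0$, then $\sum_{i\ne j}c_ic_j\norm{x_i-x_j}^2=-2\norm{\sum_ic_ix_i}^2$ and $\sum_{i\ne j}c_ic_j=-\sum_ic_i^2$. Substituting $c_i=(-1)^iu_i$ gives
\begin{equation}\label{eq:form}
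u^\top Wu=\theta\norm{u}^2-2\Bigl\lVert\sum_i(-1)^iu_ix_i\Bigr\rVert^2
\qquad\text{whenever }\sum_i(-1)^iu_i=0 .
\end{equation}

\medskip
\noindent\textbf{Shifting an Eigenvector.} Suppose that $x_1,\dots,x_{N-1}$ are affinely dependent. By \eqref{eq:form}, some unit vector $u$ with $u_N=0$ has $u^\top Wu=\theta$. Let $p$ maximize $p^\top Wp$ over all unit vectors with $p_N=0$, and let $\lambda\ge\theta$ be the maximum. As $W$ is nonnegative, we may take absolute values and assume $p\ge0$.

The maximizer is an eigenvector of the leading $(N-1)\times(N-1)$ block of $W$, so $(Wp)_i=\lambda p_i$ for $i<N$. Also $(Wp)_N\ge0=\lambda p_N$. Thus $Wp\ge\lambda p$ in every coordinate.

Let $q=(0,p_1,\dots,p_{N-1})$, another nonnegative unit vector. Since $\lambda>0$ and $W$ has zero diagonal, $p$ has at least two positive coordinates. So \eqref{eq:shift} gives $q^\top Wq>\lambda$, and therefore
\[
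(p+q)^\top W(p+q)>\lambda+2\lambda\ip{p}{q}+\lambda=\lambda\norm{p+q}^2\ge\theta\norm{p+q}^2 .
\]
But the alternating sums of $p$ and $q$ cancel, so this contradicts \eqref{eq:form} for $u=p+q$.
\end{proof}

\subsection{Lower Bound for Triplet Dimension}

\begin{theorem}\label{th:tight}
For every $n\ge5$ there is a tie-free metric on $n$ points with triplet dimension at least $n-4$.
\end{theorem}

\begin{proof}
Let $N=n-2$, and add to $[N]$ two points $z_0,z_1$, whose subscripts we read modulo $2$. Extend the scores \eqref{eq:score} by
\[
s(z_{j-1},j)=j-\tfrac34,\qquad s(z_j,j)=j\qquad(j\in[N]),\qquad s(z_0,z_1)=N+1 .
\]
A positive score $s(i,j)$ with $i<j$ lies in $[j-\frac12,j)$, so all scores remain distinct. Take a tie-free metric ordered by score. In increasing order, the pairs come in the following blocks:
\begin{itemize}
\item For $j=N,N-1,\dots,2$, the pairs with score in $(-j,-j+1]$. They all contain $j$, and the last one is $\{j-1,j\}$.
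\item For $j=1,2,\dots,N$, the pairs with score in $(j-1,j]$. They all contain $j$, the first one is $\{z_{j-1},j\}$, and the last one is $\{z_j,j\}$.
\item The pair $\{z_0,z_1\}$.
\end{itemize}
Every two consecutive pairs in this list share a point, so their comparison is a triplet. By transitivity, a triplet-preserving embedding preserves the whole order. Its restriction to $[N]$ is then an ordinal embedding of $X_N$, and Theorem~\ref{th:ordinal} gives $d\ge N-2=n-4$.
\end{proof}

\begin{remark}
\citet{AM} prove that, for $n\ge3$, every linear order on the pairs of $[n]$ is induced by $n$ points in $\R^{n-2}$. Their correction does not affect this upper bound. So among tie-free metrics on $n\ge5$ points, the largest ordinal dimension is exactly $n-2$, and the largest triplet dimension lies between $n-4$ and $n-2$.
\end{remark}

\section{Conclusion}

Two triplets fix the sign of an inner product, and this is enough to prove that triplet dimension can be linear in the number of items. Breaking ties in the same bipartite instance shows that, in the worst case, only a constant number of dimensions can be saved. We leave open whether the largest triplet dimension of a tie-free metric is $n-4$, $n-3$ or $n-2$.

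\end{document}
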